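\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Obs}{\mathrm{Obs}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\por}{\mathrm{por}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Vals}{\mathcal{V}}
\newcommand{\Terms}{\mathcal{T}}
\newcommand{\Howe}{\mathrel{\mathcal{H}}}
\newcommand{\bang}{{!}}
\newcommand{\lolli}{\multimap}
\newcommand{\then}{\rightarrowtail}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tst}{\mathsf{t}}
\newcommand{\rel}[1]{\mathrel{\triangleleft_{#1}}}
\newcommand{\Lseq}{\Lambda_\oplus^{!}}
\newcommand{\Lpar}{\Lambda_\oplus^{!,\parallel}}
\newcommand{\LG}{\Lambda_\oplus^{!,\G}}

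\title{Context Distance with Parallel Disjunction:\\ Full Abstraction Without Tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The context distance between two probabilistic programs measures how much a context can separate their probabilities of convergence. Crubill\'e and Dal Lago introduced a linear $\lambda$-calculus with copying and parallel disjunction. They characterised this distance for its sequential fragment, by a transition system on tuples whose labels are open terms. We prove full abstraction for the whole calculus, at all types. The characterisation needs no tuples: it is a coinductively defined \emph{applicative} distance, whose labels are closed values. We then determine when such a simplification is possible. For every extension of the sequential calculus by monotone convergence tests, we show that a branching version of the tuple distance is fully abstract, and we find the exact worst-case ratio between the context distance and the applicative distance. Closed arguments suffice if and only if the distance trivialises on duplicable terms, which happens as soon as one pair of non-degenerate coins is at distance~$1$.
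\end{abstract}

\section{Introduction}

Two probabilistic programs that fail to be equivalent may still be hard to tell apart. The \emph{context distance} $\delta^c(M,N)$ says how hard: it is the supremum, over all contexts $C$, of the difference between the probabilities that $C[M]$ and $C[N]$ converge. A single context gives a lower bound on it. An upper bound has to deal with all contexts, and this is why one looks for \emph{fully abstract} characterisations which mention none.

Crubill\'e and Dal Lago found such characterisations, first for an affine calculus~\cite{CD15} and then in the presence of copying~\cite{CD17}. The second paper defines a linear calculus $\Lpar$ with recursive types, duplicable terms $\bang M$ (\emph{boxes}) and parallel disjunction. Its main theorem concerns the sequential fragment $\Lseq$, where $\delta^c$ is shown to equal a distance defined on distributions of \emph{tuples} of terms. For the full calculus it proves \emph{trivialisation}: two boxes are always at distance $0$ or $1$.

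What, then, is the context distance of $\Lpar$? Trivialisation does not answer this, since it says nothing about functions, or about programs that return a random box. The tuple distance does not answer it either, since it is unsound for $\Lpar$. There is also a second question. The labels used in~\cite{CD17} are open terms that may call the components of the tuple, so they are themselves contexts for the program under test. Can they be replaced by closed values, as in ordinary applicative bisimulation?

We answer both questions. To treat $\Lseq$ and $\Lpar$ together, we extend $\Lseq$ by an arbitrary countable set $\G$ of \emph{gates}, that is, monotone tests on convergence of which parallel disjunction is an instance. Our contributions are the following.
\begin{itemize}
\item We define an applicative distance $\delta^a$, with no tuples and with closed values as labels, and prove it sound for every $\G$. This is in Section~\ref{sec:app}.
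\item We prove that a branching version of the tuple distance is fully abstract for every $\G$. The case $\G=\emptyset$ is the main theorem of~\cite{CD17}. This is in Section~\ref{sec:tests}.
\item We prove that $\delta^c=\delta^a$ in $\Lpar$, at every type. More generally,
\[
\kappa\cdot\delta^a\;\le\;\delta^c\;\le\;\delta^a
\]
for a constant $\kappa\in[0,1]$ that is defined from $\G$ alone and equals $1$ for parallel disjunction. The two distances always have the same kernel. This is our main result, Theorem~\ref{thm:main} in Section~\ref{sec:complete}.
\item We prove that $\kappa$ is optimal for every $\G$. It follows that closed arguments suffice, with or without tuples, exactly when the calculus trivialises. In particular, the open labels of~\cite{CD17} cannot be removed in $\Lseq$. The sufficient condition for trivialisation given there turns out to be necessary, and to reduce to a condition on one pair of terms. This is in Section~\ref{sec:triv}.
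\end{itemize}

\section{Metrics and Parallelism, Informally}\label{sec:informal}

We borrow the running example of~\cite{CD17}. The \emph{coin} $M_a=\bang(\Omega\oplus^a I)$ is a box each copy of which converges with probability $a$. A sequential context can only demand that several copies all converge, and the tuple distance between $M_a$ and $M_b$ is $\sup_n|a^n-b^n|$. With parallel disjunction, a context can estimate $a$ and converge when the estimate is large. Distinct coins are then at distance $1$, although the tuple distance between $M_0$ and $M_{1/2}$ is $\frac12$.

Now compare $M_{1/4}\oplus M_{3/4}$ with $M_{1/2}$. Any two of the three coins are at distance $1$, yet the two programs are at distance $\frac12$. The reason is that a context which accepts $M_{1/2}$ must accept $M_{3/4}$ as well. In general, a context that receives a box can test whether it lies in a given \emph{upward closed} set, and we will see that it can do no better. The relevant order is a notion of similarity.

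Linear functions behave differently. They are applied at most once, so $(\lambda y.P)\oplus(\lambda y.Q)$ cannot be distinguished from $\lambda y.(P\oplus Q)$. A distribution of functions must therefore be applied to its argument as a whole. Combining the two observations leads to the formula that we prove for $\Lpar$:
\begin{equation}\label{eq:formula}
\delta^c(M,N)=\sup_{\vec V}\ \sup_{Y}\ \bigl|\,\sem{M\vec V}(Y)-\sem{N\vec V}(Y)\,\bigr| .
\end{equation}
Here $\vec V$ is a sequence of closed values, $\sem{\cdot}$ is the distribution of results, and $Y$ is an upward closed set of values.

The use of closed arguments in~\eqref{eq:formula} is not innocent. Consider $N_a=\bang\lambda\bang x.(x\oplus^a I)$. A context can feed this function to itself, and $k$ nested calls ending in $\Omega$ converge with probability $1-(1-a)^k$. Self-application thus simulates a parallel disjunction of $k$ coins, even in $\Lseq$. If the calculus can already amplify in this way, nothing is lost by forbidding self-application. Otherwise something is, as we show in Section~\ref{sec:triv}.

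\section{A Linear Probabilistic $\lambda$-Calculus with Gates}\label{sec:calculus}

\begin{definition}
A \emph{gate} is a monotone function $g:[0,1]^k\to[0,1]$, with $k\ge1$, that preserves suprema of increasing sequences. Given a countable set $\G$ of gates, the \emph{terms}, \emph{open values} and \emph{evaluation contexts} of $\LG$ are
\begin{align*}
P,Q&::=x\mid y\mid PQ\mid\lambda y.P\mid\lambda\bang x.P\mid\bang P\mid P\oplus Q\mid g(P_1,\dots,P_k)\then P_0\qquad(g\in\G),\\
W&::=y\mid\lambda y.P\mid\lambda\bang x.P\mid\bang P,\qquad\qquad E::=[\cdot]\mid EW\mid PE .
\end{align*}
The letter $x$ ranges over \emph{exponential} variables, and $y,z$ over \emph{linear} ones. We reserve $L,M,N$ for closed terms and $F,V$ for closed values.
\end{definition}

Types are built from type variables by $\sigma\lolli\tau$, $\bang\sigma$ and guarded recursion, and are identified when they unfold to the same tree. The typing rules are in Figure~\ref{fig:types}, where $\Gamma$ lists exponential variables and $\Delta$ linear ones. We let variables carry their types, so that a typed term determines its derivation. These annotations do not affect evaluation and are omitted. All terms below are typed, and typing is preserved by substitution.

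\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.96\textwidth}\small
\begin{gather*}
\frac{}{\Gamma,x:\sigma;\emptyset\vdash x:\sigma}\qquad
\frac{}{\Gamma;y:\sigma\vdash y:\sigma}\qquad
\frac{\Gamma;\Delta,y:\sigma\vdash P:\tau}{\Gamma;\Delta\vdash\lambda y.P:\sigma\lolli\tau}\qquad
\frac{\Gamma,x:\sigma;\Delta\vdash P:\tau}{\Gamma;\Delta\vdash\lambda\bang x.P:\bang\sigma\lolli\tau}\\[4pt]
\frac{\Gamma;\Delta\vdash P:\sigma\lolli\tau\quad\Gamma;\Delta'\vdash Q:\sigma}{\Gamma;\Delta,\Delta'\vdash PQ:\tau}\qquad
\frac{\Gamma;\emptyset\vdash P:\sigma}{\Gamma;\emptyset\vdash\bang P:\bang\sigma}\qquad
\frac{\Gamma;\Delta\vdash P:\sigma\quad\Gamma;\Delta\vdash Q:\sigma}{\Gamma;\Delta\vdash P\oplus Q:\sigma}\\[4pt]
\frac{(\Gamma;\Delta_i\vdash P_i:\sigma)_{1\le i\le k}\qquad\Gamma;\Delta_0\vdash P_0:\tau}{\Gamma;\Delta_0,\dots,\Delta_k\vdash g(P_1,\dots,P_k)\then P_0:\tau}\quad
\begin{array}{l}\text{if $g$ is affine in its $i$-th argument}\\ \text{for every $i\ge1$ with $\Delta_i\neq\emptyset$}\end{array}
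\end{gather*}
\end{minipage}}
\caption{The type system of $\LG$}\label{fig:types}
\end{figure}

We write $\Terms_\sigma$ and $\Vals_\sigma$ for the countable sets of closed terms and closed values of type $\sigma$. Closed values of type $\bang\sigma$ are boxes, those of arrow type are abstractions, and a type variable has none.

A \emph{distribution} $\mu$ always means a subprobability distribution, and $|\mu|$ is its mass. We put $(\lambda y.P)\bullet W=P\{W/y\}$ and $(\lambda\bang x.P)\bullet\bang Q=P\{Q/x\}$, and call applications of these two shapes \emph{$\beta$-redexes}. For $M\in\Terms_\sigma$, define distributions $\sem M_n$ on $\Vals_\sigma$ by $\sem M_0=0$ and
\begin{gather*}
\sem V_{n+1}=\text{the Dirac distribution on }V,\qquad
\sem{M\oplus N}_{n+1}=\tfrac12\sem M_n+\tfrac12\sem N_n,\\
\sem{MN}_{n+1}=\sem M_n\cdot_n\sem N_n,\qquad\text{where}\quad\mu\cdot_n\xi=\sum\nolimits_{F,V}\mu(F)\,\xi(V)\,\sem{F\bullet V}_n,\\
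\sem{g(L_1,\dots,L_k)\then L_0}_{n+1}=g\bigl(|\sem{L_1}_n|,\dots,|\sem{L_k}_n|\bigr)\,\sem{L_0}_n .
\end{gather*}
The sequence increases, and its limit $\sem M$ satisfies the same equations without indices. We define $\mu\cdot\xi$ accordingly, write $\mu\cdot V$ for $\mu\cdot\sem V$, and put $\Obs(M)=|\sem M|$. An induction on a closed evaluation context $E$ gives
\begin{equation}\label{eq:eval}
\sem{E[M]}=\sum\nolimits_V\sem M(V)\,\sem{E[V]}.
\end{equation}

The calculus $\Lseq$ is the case $\G=\emptyset$. The calculus $\Lpar$ is the case $\G=\{\por\}$, where $\por(p,q)=p+q-pq$ is affine in each argument. In~\cite{CD17} their semantics is given by small steps. A step fires a $\beta$-redex, a choice, or a disjunction one of whose branches is a value. It does so in an evaluation context that may also enter either branch of a disjunction. A finite reduction tree yields the distribution of the values at its leaves, and the semantics is the supremum of these.

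\begin{lemma}
For $\Lseq$ and $\Lpar$, the small-step semantics coincides with $\sem\cdot$.
\end{lemma}
\begin{proof}
If $M$ steps to $N_1,\dots,N_r$, then $\sem M$ is the average of the $\sem{N_i}$. Indeed, this holds for redexes, and each of the contexts just described acts affinely on the semantics of its hole. Hence every finite tree for $M$ yields at most $\sem M$.

Conversely, we find by induction on $n$ a tree yielding at least $\sem M_n$. Values and choices are immediate. For an application, follow the tree of the argument, then at its value leaves the tree of the function, and then the trees of the contracta. For $\por(L_1,L_2)\then L_0$, follow the tree of $L_1$ and, at each leaf that is not a value, the tree of $L_2$. As soon as a value appears, fire the disjunction and follow the tree of $L_0$. If the first two trees yield masses $p$ and $q$, the disjunction fires with probability $p+(1-p)q=\por(p,q)$.
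\end{proof}

\subsection{Some Terms and Notation}

Fix a type variable $\alpha$, and let $\U=\alpha\lolli\alpha$ and $I=\lambda z.z:\U$. The term $\Omega=(\lambda\bang x.x\,\bang x)\,\bang(\lambda\bang x.x\,\bang x)$ can be given any type, and $\sem\Omega=0$. For dyadic $a\in[0,1]$, nested fair choices define an operator $\oplus^a$ with $\sem{M\oplus^aN}=(1-a)\sem M+a\sem N$. The terms $M_a$ and $N_a$ of Section~\ref{sec:informal} have types $\bang\U$ and $\bang(\bang\U\lolli\U)$.

In an environment whose linear variables are $y_1,\dots,y_m$, we use the following terms of type $\U$:
\[
\zero=\Omega\,y_1\cdots y_m,\qquad\one=\lambda z.\Omega\,y_1\cdots y_m\,z,\qquad P\wedge Q=(\lambda y.\lambda y'.\lambda z.y(y'z))\,P\,Q .
\]
A \emph{tuple} $\theta$ maps finitely many variables to closed terms of the same types, and maps linear variables to values. When we write $P\theta$, the tuple binds at least the free variables of $P$. Note that $\Obs(\zero\theta)=0$, $\Obs(\one\theta)=1$ and $\Obs((P\wedge Q)\theta)=\Obs(P\theta)\Obs(Q\theta)$.

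\subsection{Context Distance}

As in~\cite{CD17}, a \emph{context} for type $\sigma$ is a term $C$, of any type, whose only free variable is a linear variable of type $\sigma$. Substituting $M$ for it gives $C[M]$. For $M,N\in\Terms_\sigma$, let
\[
d^c(M,N)=\sup_C\bigl(\Obs(C[M])-\Obs(C[N])\bigr),\qquad\delta^c(M,N)=\max\{d^c(M,N),d^c(N,M)\}.
\]
Then $\delta^c$ is the context distance. Throughout, $d$ denotes a directed distance and $\delta$ its symmetrisation. The calculus \emph{trivialises} if $\delta^c(\bang M,\bang N)\in\{0,1\}$ whenever $M$ and $N$ have the same type.

\section{An Applicative Distance}\label{sec:app}

We first explain how to compare two distributions of values, given a relation on terms. We then define that relation and the distance together, and prove the distance sound. The set $\G$ is arbitrary.

\subsection{Comparing Distributions}

All our relations are between objects of the same type. A relation $R$ on closed terms induces a relation $\widehat R$ on closed values: $\bang L\mathrel{\widehat R}\bang L'$ iff $L\mathrel RL'$, and any two values of the same arrow type are related. For distributions $\mu,\nu$ on $\Vals_\sigma$, let
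\[
\gap_R(\mu,\nu)=\sup_{X\subseteq\Vals_\sigma}\bigl(\mu(X)-\nu(\widehat R(X))\bigr).
\]
The gap is at least $\max\{0,|\mu|-|\nu|\}$, with equality unless $\sigma$ is a box type. It decreases when $R$ grows. Writing $R;S$ for relational composition, we have
\begin{equation}\label{eq:triangle}
\gap_{R;S}(\mu,\xi)\le\gap_R(\mu,\nu)+\gap_S(\nu,\xi).
\end{equation}
If $R$ is a preorder, the gap is the supremum of $\mu(Y)-\nu(Y)$ over the sets $Y$ that are upward closed for $\widehat R$. At box types it is the least mass that a matching along $R$ must leave out. This is a form of Strassen's theorem~\cite{Strassen}, whose proof we recall.

\begin{lemma}\label{lem:strassen}
Let $\mu,\nu$ be distributions on $\Vals_{\bang\tau}$. Then $\gap_R(\mu,\nu)\le\varepsilon$ iff there is a distribution $w$ on the pairs $(L,L')\in R$ with
\[
\sum\nolimits_{L'}w(L,L')\le\mu(\bang L),\qquad\sum\nolimits_Lw(L,L')\le\nu(\bang L'),\qquad|w|\ge|\mu|-\varepsilon .
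\]
\end{lemma}
\begin{proof}
Given $w$, all but $\varepsilon$ of the mass $\mu(X)$ is matched into $\widehat R(X)$. Conversely, exhaust $\Terms_\tau$ by increasing finite sets $Z_k$, and let $t_k$ be the mass of $\mu+\nu$ outside $\bang Z_k$. The restrictions of $\mu$ and $\nu$ to $\bang Z_k$ have gap at most $\varepsilon+t_k$. The finite max-flow min-cut theorem gives $w_k$ satisfying the first two conditions, with $|w_k|\ge|\mu|-\varepsilon-2t_k$. A subsequence converges pointwise to some $w$, which also satisfies the first two conditions. Each $w_k$ has mass at most $t_j$ outside $Z_j\times Z_j$. So $|w|\ge|\mu|-\varepsilon-t_j$ for every $j$, and $t_j\to0$.
\end{proof}

\subsection{The Coinductive Definition}

\begin{definition}
Let $R$ be a relation on closed terms. A relation $S$ on distributions of values is an \emph{$(R,\varepsilon)$-simulation} if $\mu\mathrel S\nu$ implies that
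\begin{itemize}
\item $\gap_R(\mu,\nu)\le\varepsilon$;
\item if the type is $\sigma\lolli\tau$, then $(\mu\cdot V)\mathrel S(\nu\cdot V)$ for every $V\in\Vals_\sigma$.
\end{itemize}
Let $d_R(\mu,\nu)$ be the least $\varepsilon$ for which some $(R,\varepsilon)$-simulation relates $\mu$ to $\nu$, and put $d_R(M,N)=d_R(\sem M,\sem N)$. Call $R$ a \emph{simulation} if $M\mathrel RN$ implies $d_R(M,N)=0$. \emph{Similarity} $\lesssim$ is the union of all simulations, and the \emph{applicative distance} is $d^a=d_\lesssim$.
\end{definition}

The least $\varepsilon$ exists: it is $\sup_{\vec V}\gap_R(\mu\cdot\vec V,\nu\cdot\vec V)$, where $\vec V$ ranges over the finite, possibly empty, sequences of closed arguments allowed by the type. Hence $d_R$ decreases when $R$ grows, and it satisfies the analogue of~\eqref{eq:triangle}. It follows that $\lesssim$ is a simulation and a preorder, and that $\delta^a$ is a pseudometric. Moreover, $\delta^a(M,N)$ is the right-hand side of~\eqref{eq:formula}, with $Y$ upward closed for $\widehat\lesssim$.

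Terms with the same semantics are similar. The distance $d^a(\bang L,\bang L')$ is $0$ if $L\lesssim L'$, and $1$ otherwise. Finally, averaging over the first argument gives
\begin{equation}\label{eq:average}
d^a(\mu\cdot\xi,\nu\cdot\xi)\le d^a(\mu,\nu).
\end{equation}

\begin{example}\label{ex:coins}
Since $\Vals_\alpha$ is empty, $L\lesssim L'$ at type $\U$ iff $\Obs(L)\le\Obs(L')$. So $\delta^a$ between two mixtures of coins is the Kolmogorov distance between the distributions of their biases. For $n$ a power of two, the uniform mixtures of $(M_{i/n})_{0\le i<n}$ and of $(M_{(2i+1)/2n})_{0\le i<n}$ are at distance $1/n$, although they have no coin in common.
\end{example}

\begin{example}\label{ex:functions}
Consider $\lambda\bang x.(\bang x\oplus\bang(x\wedge x))$ and $\lambda\bang x.\bang(x\oplus(x\wedge x))$, of type $\bang\U\lolli\bang\U$. Apply them to $\bang L$, where $\Obs(L)=p$. The first returns a box of bias $p$ or $p^2$, with equal probabilities. The second returns a box of bias $(p+p^2)/2$. Their applicative distance is therefore $\frac12$.
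\end{example}

\subsection{Soundness}

\begin{theorem}[Soundness]\label{thm:sound}
For every $\G$ and at every type, $d^c\le d^a$.
\end{theorem}

We use a variant of Howe's method~\cite{Howe}. Related distributions of functions cannot in general be matched value by value. We therefore need two relations: one on terms, for exponential variables, and a quantitative one on distributions, for linear variables.

Let $\Howe$ be the least relation on closed terms with the following property. Suppose that $Q$ is not a variable and has only exponential free variables $x_1,\dots,x_m$. If $L_i\Howe L_i'$ for all $i$ and $Q\{\vec L'/\vec x\}\lesssim N$, then $Q\{\vec L/\vec x\}\Howe N$. Taking $m=0$ shows that ${\lesssim}\subseteq{\Howe}$, and transitivity of $\lesssim$ gives ${\Howe};{\lesssim}\subseteq{\Howe}$. Also, $L_i\Howe L'_i$ for all $i$ implies $Q\{\vec L/\vec x\}\Howe Q\{\vec L'/\vec x\}$, even if $Q$ is a variable.

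An \emph{assignment} $\gamma$ for $\Gamma;\Delta$ gives a closed term $\gamma_x$ to each $x\in\Gamma$ and a distribution of values $\gamma_y$ to each $y\in\Delta$. Sampling the linear variables independently turns $\gamma$ into a distribution on tuples, of mass $|\gamma|=\prod_y|\gamma_y|$. For $\Gamma;\Delta\vdash P:\sigma$, put
\[
\sem P_n^\gamma=\sum\nolimits_\theta\gamma(\theta)\sem{P\theta}_n,\qquad\sem P^\gamma=\sum\nolimits_\theta\gamma(\theta)\sem{P\theta}.
\]
The relations $\mu\rel\varepsilon\nu$, for $\varepsilon\ge0$, are defined inductively by the three rules below. We write $\gamma\rel\varepsilon\gamma'$ when $\gamma_x\Howe\gamma'_x$ for all $x$, and $\gamma_y\rel{\varepsilon_y}\gamma'_y$ for all $y$, where $\varepsilon=\sum_y\varepsilon_y$.
\begin{description}
\item[(Val)] If $W$ is an abstraction or a box and $\gamma\rel\varepsilon\gamma'$, then $\sem W^\gamma\rel\varepsilon\sem W^{\gamma'}$.
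\item[(Mix)] Suppose $\mu_j\rel{\varepsilon_j}\nu_j$ for $j$ in a countable set, and $w_j\ge0$ with $\sum_jw_j\le1$. Then $\mu\rel\varepsilon\nu$ whenever, for some distribution $\rho$,
\[
\mu=\rho+\sum\nolimits_jw_j\mu_j,\qquad\nu\ge\sum\nolimits_jw_j\nu_j,\qquad\varepsilon\ge|\rho|+\sum\nolimits_jw_j\varepsilon_j .
\]
\item[(Right)] If $\mu\rel\varepsilon\nu$ and $d^a(\nu,\nu')\le\eta$, then $\mu\rel{\varepsilon+\eta}\nu'$.
\end{description}

\begin{lemma}\label{lem:gap}
If $\mu\rel\varepsilon\nu$, then $\gap_{\mathcal H}(\mu,\nu)\le\varepsilon$. In particular, $|\mu|\le|\nu|+\varepsilon$.
\end{lemma}
\begin{proof}
We argue by induction on the derivation. In (Val) for a box there are no linear variables, and we have Dirac distributions on boxes with $\mathcal H$-related contents. In (Val) for an abstraction, the induction hypothesis gives $|\gamma_y|\le|\gamma'_y|+\varepsilon_y$. These masses lie in $[0,1]$, so $|\gamma|\le|\gamma'|+\sum_y\varepsilon_y$, which is the claim at an arrow type. For (Mix), sum the hypotheses with weights $w_j$. For (Right), use~\eqref{eq:triangle} and ${\Howe};{\lesssim}\subseteq{\Howe}$.
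\end{proof}

\begin{lemma}\label{lem:key}
For every $n$:
\begin{itemize}
\item[$(A_n)$] if $\gamma\rel\varepsilon\gamma'$, then $\sem P_n^\gamma\rel\varepsilon\sem P^{\gamma'}$;
\item[$(B_n)$] if $\mu\rel\varepsilon\mu'$ at type $\sigma\lolli\tau$ and $\xi\rel\eta\xi'$ at type $\sigma$, then $\mu\cdot_n\xi\rel{\varepsilon+\eta}\mu'\cdot\xi'$.
\end{itemize}
\end{lemma}
\begin{proof}
$(A_0)$ is (Mix) for the empty family. We prove two implications.

\paragraph{$(A_n)$ implies $(B_n)$.} We use induction on the derivation of $\mu\rel\varepsilon\mu'$. For (Right), apply the induction hypothesis,~\eqref{eq:average} and (Right). For (Mix), apply the induction hypothesis and (Mix) with the same weights. This is possible because application is linear, $|\rho\cdot_n\xi|\le|\rho|$ and $\sum_jw_j\eta\le\eta$.

For (Val) with $W=\lambda y.P$, the two distributions to be related are $\sem P_n^{\gamma,y\mapsto\xi}$ and $\sem P^{\gamma',y\mapsto\xi'}$, so $(A_n)$ applies. For (Val) with $W=\lambda\bang x.P$, Lemmas~\ref{lem:gap} and~\ref{lem:strassen} give a matching $w$ of $\xi$ into $\xi'$ along $\mathcal H$, with $|w|\ge|\xi|-\eta$. Thus
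\[
\mu\cdot_n\xi=\rho+\sum_{L,L'}w(L,L')\sem P_n^{\gamma,x\mapsto L},\qquad
\mu'\cdot\xi'\ge\sum_{L,L'}w(L,L')\sem P^{\gamma',x\mapsto L'},
\]
where $|\rho|\le\eta$. We conclude by $(A_n)$ and (Mix).

\paragraph{$(A_n)$ and $(B_n)$ imply $(A_{n+1})$.} Suppose first that $P$ is not an exponential variable. For a linear variable the claim is the hypothesis. For an abstraction or a box it is (Val). For a choice it follows from $(A_n)$ and (Mix).

In the two other cases the linear variables are divided among the immediate subterms $P_i$. This gives assignments $\gamma_i\rel{\varepsilon_i}\gamma'_i$ with $\sum_i\varepsilon_i=\varepsilon$. Put $\mu_i=\sem{P_i}_n^{\gamma_i}$ and $\mu'_i=\sem{P_i}^{\gamma'_i}$, so that $\mu_i\rel{\varepsilon_i}\mu'_i$ by $(A_n)$. If $P=P_1P_2$, the distributions to be related are $\mu_1\cdot_n\mu_2$ and $\mu'_1\cdot\mu'_2$, and $(B_n)$ applies.

If $P=g(P_1,\dots,P_k)\then P_0$, they are $s\mu_0$ and $s'\mu'_0$, where
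\[
s=\sum_{\theta_1,\dots,\theta_k}\gamma_1(\theta_1)\cdots\gamma_k(\theta_k)\;g\bigl(|\sem{P_1\theta_1}_n|,\dots,|\sem{P_k\theta_k}_n|\bigr)
\]
and $s'$ is defined in the same way from the $\gamma'_i$ and $\sem\cdot$. Pass from $s$ to $s'$ one coordinate at a time. If $P_i$ has no linear variable, then $\varepsilon_i=0$, there is a single $\theta_i$, and the $i$-th argument of $g$ does not decrease, by Lemma~\ref{lem:gap}. Otherwise, once the other arguments are fixed, $g$ has the form $t\mapsto c_0+c_1t$, with $c_0,c_1\ge0$ and $c_0+c_1\le1$. The sum over $\theta_i$ then changes from $c_0|\gamma_i|+c_1|\mu_i|$ to $c_0|\gamma'_i|+c_1|\mu'_i|$. By Lemma~\ref{lem:gap}, $|\gamma_i|\le|\gamma'_i|+\varepsilon_i$ and $|\mu_i|\le|\mu'_i|+\varepsilon_i$, so it decreases by at most $\varepsilon_i$. The weights of the other coordinates sum to at most $1$. Hence $s\le s'+\sum_{i\ge1}\varepsilon_i$. Now apply (Mix) to the single premise $\mu_0\rel{\varepsilon_0}\mu'_0$, with weight $w=\min\{s,s'\}$ and $\rho=(s-w)\mu_0$.

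Finally, let $P=x$, so that $\varepsilon=0$. Since $\gamma_x\Howe\gamma'_x$, we have $\gamma_x=Q\{\vec L/\vec x\}$ and $Q\{\vec L'/\vec x\}\lesssim\gamma'_x$, where $L_i\Howe L'_i$ and $Q$ is not a variable. The cases already treated give $\sem{\gamma_x}_{n+1}\rel0\sem{Q\{\vec L'/\vec x\}}$, and (Right) concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Combining the two lemmas and letting $n$ tend to infinity, we get
\begin{equation}\label{eq:adequate}
\gamma\rel\varepsilon\gamma'\quad\text{implies}\quad|\sem P^\gamma|\le|\sem P^{\gamma'}|+\varepsilon .
\end{equation}
A context is filled with a term, while a linear variable stands for a value. So let $M^\circ=\lambda\bang x.M$, of type $\bang\alpha\lolli\sigma$, and let $C^\circ=C[y\,\bang\Omega]$. The terms $M$ and $M^\circ\,\bang\Omega$ are similar in both directions. Applying~\eqref{eq:adequate} to $C[x]$, with $x$ exponential and $\varepsilon=0$, gives
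\begin{equation}\label{eq:thunk}
\Obs(C[M])=\Obs(C^\circ\{M^\circ/y\}).
\end{equation}
Now let $\varepsilon=d^a(M,N)$. Since $\sem{M^\circ}\cdot V=\sem M$ for every $V$, and likewise for $N$, we have $d^a(M^\circ,N^\circ)\le\varepsilon$. So $\sem{M^\circ}\rel\varepsilon\sem{N^\circ}$ by (Val) and (Right). Then~\eqref{eq:adequate} for $C^\circ$, together with~\eqref{eq:thunk}, gives $\Obs(C[M])\le\Obs(C[N])+\varepsilon$.
\end{proof}

\section{Tests and Full Abstraction}\label{sec:fa}

We turn to lower bounds on the context distance. We first extend the traces of~\cite{CD17} to branching tests, and prove them fully abstract for every $\G$. We then measure the amplifying power of $\G$, and use it to compare $\delta^a$ with the tests that pass only closed arguments.

\subsection{Tests on Tuples}\label{sec:tests}

\begin{definition}
\emph{Tests} are the terms of type $\U$ generated by
\[
T::=\zero\mid\one\mid T\oplus T\mid T\wedge T\mid g(T,\dots,T)\then T\mid(\lambda\bang x.T)\,y\mid(\lambda z.T)\,x\mid(\lambda z.T)(yW).
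\]
A test is \emph{plain} if every argument $W$ used in the last production is closed. For $M,N\in\Terms_\sigma$, let
\[
d^t(M,N)=\sup_T\bigl(\Obs((\lambda y.T)M)-\Obs((\lambda y.T)N)\bigr),
\]
where $T$ ranges over the tests with $\emptyset;y:\sigma\vdash T:\U$. Restricting to plain tests defines $d^p(M,N)$.
\end{definition}

Clearly $0\le d^p\le d^t\le d^c$. The last three productions are the three kinds of action in~\cite{CD17}. They open a box, evaluate a copy, and apply a linear component to an argument built from the rest of the tuple.

\begin{theorem}\label{thm:tests}
For every $\G$ and at every type, $d^c=d^t$. Tests without $\wedge$ suffice.
\end{theorem}

If $\G=\emptyset$, a test without $\wedge$ is a subconvex combination of sequences of actions. Theorem~\ref{thm:tests} is then the full abstraction theorem of~\cite{CD17}, in its trace form. The idea of running the context while keeping the tuple opaque also comes from there.

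\begin{proof}
Every term $P$ has exactly one of the six shapes listed below, where $S$ stands for $x$ or $yW$, bound variables are fresh, and $W'W$ is a $\beta$-redex. Define tests $\tst_n(P)$, in the same environment as $P$, by $\tst_0(P)=\zero$ and the middle column.
\[\small
\begin{array}{l|l|l}
P&\tst_{n+1}(P)&O(P,\theta)\\\hline
W&\one&1\\
E[Q\oplus Q']&\tst_n(E[Q])\oplus\tst_n(E[Q'])&\frac12O(E[Q],\theta)+\frac12O(E[Q'],\theta)\\
E[g(Q_1,\dots)\then Q_0]&g(\tst_n(Q_1),\dots)\then\tst_n(E[Q_0])&g(O(Q_1,\theta),\dots)\,O(E[Q_0],\theta)\\
E[S]&(\lambda z.\tst_n(E[z]))\,S&\sum_V\sem{S\theta}(V)\,O(E[z],\theta[z\mapsto V])\\
E[(\lambda\bang x.Q)y]&(\lambda\bang x.\tst_n(E[Q]))\,y&O(E[Q],\theta[x\mapsto L])\text{, if }y\theta=\bang L\\
E[W'W]&\tst_n(E[W'\bullet W])&O(E[W'\bullet W],\theta)
\end{array}
\]
Read the last column as a system of equations for a function $O$. The functions $\Obs(\tst_n(P)\theta)$ are its iterates from zero. They therefore increase to its least solution, which we call $O$. By~\eqref{eq:eval}, $\Obs(P\theta)$ is also a solution, so $O(P,\theta)\le\Obs(P\theta)$.

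For the converse, call $h:\Vals_\sigma\to[0,1]$ \emph{admissible} for $(E,\theta)$ if $O(E[W],\theta')\ge h(W\theta')$ for every open value $W$ of type $\sigma$ that fits in $E$ and every tuple $\theta'\supseteq\theta$ for $E[W]$. Admissibility is preserved when $\theta$ is extended. We show by induction on $m$ that, for all $P$ of type $\sigma$ and all such $E,\theta,h$,
\begin{equation}\label{eq:admissible}
O(E[P],\theta)\ge\sum\nolimits_V\sem{P\theta}_m(V)\,h(V).
\end{equation}
The case $m=0$ is trivial, so consider $m+1$. If $P$ is an open value, use admissibility. If $P=x$, use the fourth equation and admissibility. For a choice, use the second equation and the induction hypothesis. For a gate, use the third equation and the induction hypothesis, taking the empty context and $h=1$ for the arguments of the gate.

If $P=P_1P_2$, put $h'(F,V)=\sum_{V'}\sem{F\bullet V}_m(V')\,h(V')$. For all open values $W',W$ and all $\theta'\supseteq\theta$, we have
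\[
O(E[W'W],\theta')\ge h'(W'\theta',W\theta').
\]
When $W'$ is a variable, this follows from the fourth equation and admissibility. Otherwise one of the last two equations rewrites the left-hand side as $O(E[Q],\theta'')$, with $\theta''\supseteq\theta'$ and $Q\theta''=W'\theta'\bullet W\theta'$, and the induction hypothesis applies. So $h'(\cdot,W\theta')$ is admissible for $(E[[\cdot]W],\theta')$. By the induction hypothesis for $P_1$, the function $V\mapsto\sum_F\sem{P_1\theta}_m(F)\,h'(F,V)$ is then admissible for $(E[P_1[\cdot]],\theta)$. The induction hypothesis for $P_2$ gives~\eqref{eq:admissible} for $m+1$.

Taking $E=[\cdot]$ and $h=1$, we obtain $O(P,\theta)=\Obs(P\theta)$. Apply this to $P=C^\circ$. By~\eqref{eq:thunk}, it remains to show that
\[
\Obs(T\{M^\circ/y\})-\Obs(T\{N^\circ/y\})\le d^t(M,N)
\]
for every $\wedge$-free test $T$ whose only free variable is $y:\bang\alpha\lolli\sigma$. We use induction on $T$. The cases $\zero$, $\one$ and $\oplus$ are immediate. In a gate, $y$ occurs in exactly one immediate subtest, and the result is an affine function of the observable of that subtest, with slope in $[0,1]$. The only other possibility is $T=(\lambda z.T')(yW)$. Then the difference is $\Obs((\lambda z.T')M)-\Obs((\lambda z.T')N)$, and $T'$ is again $\wedge$-free.
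\end{proof}

\subsection{Circuits and Amplification}

\begin{definition}
The \emph{circuits} over $\G$ form the least set of functions $[0,1]\to[0,1]$ that contains the identity and the constants $0$ and $1$, and is closed under pointwise averages $(f+f')/2$, products and gates of $\G$. The \emph{amplification constant} of $\G$ is
\[
\kappa=\inf_{0\le a<b\le1}\ \sup_{f\text{ a circuit}}\ \frac{f(b)-f(a)}{1+f(a)}\ \in[0,1].
\]
\end{definition}

Circuits are monotone and closed under composition. They include the maps $p\mapsto rp+s$, for dyadic $r,s\ge0$ with $r+s\le1$. If $T$ is a plain test without linear variables and $f$ is a circuit, the first five productions give a plain test $f(T)$ with $\Obs(f(T)\theta)=f(\Obs(T\theta))$.

\begin{example}\label{ex:por}
If $\por\in\G$, then $\kappa=1$. To see this, fix $0\le a<c<b\le1$ and consider the amplifiers of~\cite[Section~4]{CD17}:
\[
\phi_k(p)=\bigl(1-(1-p)^k\bigr)^{m_k},\qquad m_k=\lceil(1-c)^{-k}\rceil .
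\]
They are circuits over $\{\por\}$. We have $\phi_k(a)\le\exp(-m_k(1-a)^k)\to0$ and $\phi_k(b)\ge1-m_k(1-b)^k\to1$.
\end{example}

In general, circuits approximate step functions whose two levels do not depend on where the step is placed.

\begin{lemma}\label{lem:step}
There are $u,v\in[0,1]$, with $v-u\ge\kappa(1+u)$, that have the following property. For all $0\le a<b\le1$ and $\eta>0$, some circuit is within $\eta$ of $u$ on $[0,a]$ and within $\eta$ of $v$ on $[b,1]$.
\end{lemma}
\begin{proof}
For $n\ge2$, choose a circuit $f_n$ with
\[
1+f_n(\tfrac12+\tfrac1n)\ge(1+\kappa-\tfrac1n)\bigl(1+f_n(\tfrac12-\tfrac1n)\bigr).
\]
Along a subsequence, $f_n$ converges at every rational point to a monotone function $\phi$. Let $u$ and $v$ be the left and right limits of $\phi$ at $\frac12$. By monotonicity, $1+\phi(\frac12+s)\ge(1+\kappa)(1+\phi(\frac12-s))$ for every rational $s\in(0,\frac12]$. Hence $1+v\ge(1+\kappa)(1+u)$, as required.

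Given $a<b$, we may shrink the interval and assume that both are rational. Pick a dyadic $c\in(a,b)$. For $j\ge1$, the map $\ell(p)=\frac12+2^{-j}(p-c)$ is a circuit, and $\ell(a)<\frac12<\ell(b)$. For large $j$, the function $\phi$ is within $\eta/2$ of $u$ at $\ell(0)$ and $\ell(a)$, and within $\eta/2$ of $v$ at $\ell(b)$ and $\ell(1)$. By monotonicity, $f_n\circ\ell$ works for large $n$ in the subsequence.
\end{proof}

\subsection{Completeness}\label{sec:complete}

\begin{theorem}[Full Abstraction]\label{thm:main}
For every $\G$ and at every type,
\[
\kappa\cdot\delta^a\le\delta^p\le\delta^c\le\delta^a ,
\]
and $\delta^p$, $\delta^c$ and $\delta^a$ vanish on the same pairs. If $\kappa=1$, then $d^p=d^c=d^a$. In particular, $\delta^c=\delta^a$ in $\Lpar$, and~\eqref{eq:formula} holds there.
\end{theorem}

For a plain test $x:\tau;\emptyset\vdash T:\U$ and $L\in\Terms_\tau$, write $T\langle L\rangle=\Obs(T\{L/x\})$. Define a preorder by letting $L\sqsubseteq L'$ if $T\langle L\rangle\le T\langle L'\rangle$ for every such $T$. Let $u,v$ be given by Lemma~\ref{lem:step}. We first show that plain tests recognise upward closed sets.

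\begin{lemma}\label{lem:upper}
Suppose $\kappa>0$, and let $Y\subseteq\Terms_\tau$ be upward closed for $\sqsubseteq$. There are plain tests $T_n$ such that $T_n\langle L\rangle$ tends to $v$ if $L\in Y$, and to $u$ otherwise.
\end{lemma}
\begin{proof}
Fix a finite $Z\subseteq\Terms_\tau$. Call $X\subseteq Z$ \emph{recognisable} if, for every $\eta>0$, some plain test is within $\eta$ of $v$ on $X$ and within $\eta$ of $u$ on $Z\setminus X$. By Lemma~\ref{lem:step}, it is enough that some plain test be at least $b$ on $X$ and at most $a$ on $Z\setminus X$, for some $a<b$. In particular, $\emptyset$ and $Z$ are recognisable.

If $T$ and $T'$ recognise $X$ and $X'$ up to $\eta$, then $T\oplus T'$ is within $\eta$ of $u$, $(u+v)/2$ or $v$, according to how many of the two sets contain its argument. Since $u<v$, it follows that $X\cap X'$ and $X\cup X'$ are recognisable.

For $L\in Y\cap Z$ and $L'\in Z\setminus Y$ we have $L\not\sqsubseteq L'$, so $T\langle L\rangle>T\langle L'\rangle$ for some plain $T$. The set $X_{L,L'}=\{N\in Z\mid T\langle N\rangle\ge T\langle L\rangle\}$ is recognisable, contains $L$ and omits $L'$. Hence $Y\cap Z=\bigcup_L\bigcap_{L'}X_{L,L'}$ is recognisable. Now let $Z$ exhaust $\Terms_\tau$ while $\eta$ tends to $0$.
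\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We know that $d^p\le d^c\le d^a$. Also, $M\sqsubseteq N$ implies $d^p(M,N)=0$, because $(\lambda y.T)x$ is plain whenever $T$ is.

Given $M,N$ and closed arguments $\vec V$, put $\mu=\sem{M\vec V}$ and $\nu=\sem{N\vec V}$. A plain test can pass the arguments $\vec V$ and then continue as $\one$. If the result is a box, it can instead open the box and continue as any plain test $T$ in the variable $x$. Therefore
\begin{equation}\label{eq:plain}
|\mu|-|\nu|\le d^p(M,N)\qquad\text{and, at box types,}\qquad\sum\nolimits_L\bigl(\mu(\bang L)-\nu(\bang L)\bigr)\,T\langle L\rangle\le d^p(M,N).
\end{equation}

\paragraph{The lower bound.} We may assume $\kappa>0$. For every $j\ge1$ and every set $Y$ of values that is upward closed for $\widehat\sqsubseteq$, we have
\begin{equation}\label{eq:powers}
(v^j-u^j)\bigl(\mu(Y)-\nu(Y)\bigr)+u^j\bigl(|\mu|-|\nu|\bigr)\le d^p(M,N).
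\end{equation}
At a box type, this follows from~\eqref{eq:plain} by dominated convergence, using $j$-fold conjunctions of the tests of Lemma~\ref{lem:upper}. At other types, $Y$ is empty or contains all values, and the first part of~\eqref{eq:plain} suffices.

If $M\sqsubseteq N$, the right-hand side of~\eqref{eq:powers} is $0$. Dividing by $v^j$ and letting $j$ tend to infinity gives $\mu(Y)\le\nu(Y)$. So $\sqsubseteq$ is a simulation, and it is contained in $\lesssim$. Consequently~\eqref{eq:powers} applies, for arbitrary $M$ and $N$, to every $Y$ that is upward closed for $\widehat\lesssim$. With $j=1$ and~\eqref{eq:plain}, it yields
\[
(v-u)\,d^a(M,N)\le d^p(M,N)+u\,d^p(N,M)\le(1+u)\,\delta^p(M,N).
\]
Hence $\kappa\,\delta^a\le\delta^p$. If $\kappa=1$, then $u=0$ and $v=1$, and the first inequality reads $d^a\le d^p$.

\paragraph{The kernel.} Here $\kappa$ is arbitrary. Let $\equiv$ be the equivalence induced by $\sqsubseteq$, and suppose $\delta^p(M,N)=0$. By~\eqref{eq:plain}, $|\mu|=|\nu|$. At a box type, push $\mu$ and $\nu$ forward along $\bang L\mapsto(T\langle L\rangle)_T$, into a countable power of $[0,1]$. Plain tests are closed under $\wedge$, so~\eqref{eq:plain} shows that the two images give the same integral to every monomial. By the Stone--Weierstrass theorem they are equal. Thus $\mu$ and $\nu$ agree on every class of $\widehat\equiv$, and $d_\equiv(M,N)=d_\equiv(N,M)=0$. This applies in particular when $M\equiv N$, so $\equiv$ is a simulation and $d^a\le d_\equiv$. Hence $\delta^p(M,N)=0$ implies $\delta^a(M,N)=0$.
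\end{proof}

The values computed in Examples~\ref{ex:coins} and~\ref{ex:functions} are thus the context distances in $\Lpar$. In $\Lseq$ they are upper bounds, and the statement about kernels gives a tuple-free characterisation of context equivalence for that calculus too.

\section{On Closed Arguments and Trivialisation}\label{sec:triv}

Can Theorem~\ref{thm:main} be improved when $\kappa<1$? We show that it cannot. The argument uses only the terms $M_a$ and $N_a=\bang F_a$ of Section~\ref{sec:informal}, where $F_a=\lambda\bang x.(x\oplus^aI)$ and $a$ is dyadic.

\begin{lemma}\label{lem:see}
For every $\G$, the following hold.
\begin{enumerate}
\item For every test $\emptyset;y:\bang\U\vdash T:\U$, the function $a\mapsto\Obs(T\{M_a/y\})$ is given by a circuit.
\item For every plain test $\emptyset;y:\bang(\bang\U\lolli\U)\vdash T:\U$, the function $a\mapsto\Obs(T\{N_a/y\})$ is the limit of an increasing sequence of circuits.
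\item For $a<b$, there are evaluation contexts $E_k$ with $\Obs(E_k[N_a])\to0$ and $\Obs(E_k[N_b])\to1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We allow $T$ to have several free variables of three kinds: linear ones bound to $M_a$, exponential ones bound to $\Omega\oplus^aI$, and linear ones bound to arbitrary values of type $\U$. By induction on $T$, its observable is a circuit in $a$ and does not depend on the arbitrary values. The first five productions match the closure properties of circuits. Opening a box stays within the three kinds. Evaluating a copy multiplies the observable by $a$ and adds a variable of the third kind. No application can occur, since no open value has type $\alpha$ in such an environment.

(2) We argue in the same way, with linear variables bound to $N_a$, variables of either sort bound to $F_a$, and linear variables bound to arbitrary values of type $\U$. Limits of increasing sequences of circuits are closed under averages, products and gates. Opening a box and evaluating a copy succeed with probability $1$. The only possible application is that of $F_a$ to a closed box $\bang L$, which does not depend on $a$. It adds a variable of type $\U$ and multiplies the observable by $q+(1-q)a$, where $q=\Obs(L)$. Approximating $q$ from below by dyadic numbers shows that this factor is an increasing limit of circuits.

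(3) Let $Q_0=\Omega$ and $Q_{k+1}=x\,\bang Q_k$. Then $\Obs(Q_k\{F_p/x\})=1-(1-p)^k$. With $m_k$ and $\phi_k$ as in Example~\ref{ex:por}, let $E_k=(\lambda\bang x.Q_k\wedge\dots\wedge Q_k)[\cdot]$, with $m_k$ conjuncts. Then $\Obs(E_k[N_p])=\phi_k(p)$.
\end{proof}

\begin{theorem}[Optimality]\label{thm:optimal}
For every $\G$, the number $\kappa$ is the largest $c$ such that $c\,\delta^a\le\delta^c$ at type $\bang\U$. It is also the largest $c$ such that $c\,\delta^c\le\delta^p$ at type $\bang(\bang\U\lolli\U)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, $c=\kappa$ satisfies both inequalities. Let $t\in(0,1)$ be dyadic, with $t/(1-t)>\kappa$. There are $a<b$ such that every circuit satisfies $f(b)-f(a)\le\frac t{1-t}(1+f(a))$, that is, $(1-t)f(b)-f(a)\le t$. By monotonicity we may shrink the interval and take $a,b$ dyadic. Since also $f(a)-(1-t)f(b)\le tf(b)\le t$, we have
\[
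|(1-t)f(b)-f(a)|\le t
\]
for all circuits $f$, and hence for their pointwise limits. Put $M=\Omega\oplus^{1-t}M_b$ and $N=\Omega\oplus^{1-t}N_b$. Theorem~\ref{thm:tests} and the first two parts of Lemma~\ref{lem:see} give
\[
\delta^c(M,M_a)\le t,\qquad\delta^p(N,N_a)\le t .
\]
On the other hand, the upward closed set $\{\bang L\mid\Obs(L)\ge b\}$ shows that $\delta^a(M,M_a)\ge1-t$. The third part of Lemma~\ref{lem:see} and~\eqref{eq:eval} show that $\delta^c(N,N_a)\ge1-t$. In both cases $c\le t/(1-t)$, and this ratio can be taken arbitrarily close to $\kappa$.
\end{proof}

\begin{example}
In $\Lseq$, circuits are subconvex combinations of monomials. For $a<b\le\frac12$ they therefore satisfy $f(b)-f(a)\le b-a$, and $\kappa=0$. By Lemma~\ref{lem:see}, $\delta^p(N_a,N_b)\le b-a$, whereas $\delta^c(N_a,N_b)=1$. Restricting the labels of~\cite{CD17} to closed values can thus turn distance $1$ into an arbitrarily small number.
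\end{example}

\begin{example}
Every $c\in(0,1)$ is an amplification constant. Let $\G$ consist of the unary gate $g$ that equals $c$ on $(\frac12,1]$ and $0$ elsewhere. For $a<b$ and a dyadic $s\in(1-b,1-a)$, the circuit $p\mapsto g((p+s)/2)$ sends $a$ to $0$ and $b$ to $c$. So $\kappa\ge c$. Conversely, every circuit satisfies $f(c)\le c+(1-c)f(0)$, by induction on its construction. The case of products uses
\[
c+(1-c)pq-\bigl(c+(1-c)p\bigr)\bigl(c+(1-c)q\bigr)=c(1-c)(1-p)(1-q)\ge0,
\]
and the other cases are immediate. Hence $f(c)-f(0)\le c$, and $\kappa\le c$.
\end{example}

We can now say exactly when closed arguments suffice.

\begin{theorem}\label{thm:iff}
For every $\G$, the following are equivalent:
\begin{enumerate}
\item $\delta^c=\delta^a$ at every type;
\item $\delta^c=\delta^p$ at every type;
\item $\LG$ trivialises;
\item $\delta^c(M_a,M_b)=1$ for at least one pair of dyadic numbers $0<a<b<1$;
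\item $\kappa=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:optimal}, each of (1) and (2) is equivalent to (5). Statement (1) implies (3), because $\delta^a$ takes only the values $0$ and $1$ on boxes. Statement (3) implies (4), because $\delta^c(M_a,M_b)\ge b-a>0$.

Assume (4). By Theorem~\ref{thm:tests} and Lemma~\ref{lem:see}, there are circuits $f_n$ with $f_n(a)\to0$ and $f_n(b)\to1$. Let $0\le p<q\le1$ be arbitrary. Choose a dyadic $r$ with $0<r\le\min\{a,1-b\}$, and a subdivision $a=c_0<\dots<c_k=b$ whose steps are shorter than $r(q-p)$. Passing to a subsequence, we may assume that $f_n(c_i)$ has a limit $t_i$ for each $i$. Since $t_0=0$ and $t_k=1$, there is an $i$ with $t_i<1=t_{i+1}$.

Choose a dyadic $s$ in the interval $[c_{i+1}-rq,\,c_i-rp]$, which has positive length. Then $s\ge a-r\ge0$ and $r+s\le r+b\le1$. So $\ell(t)=rt+s$ is a circuit, with $\ell(p)\le c_i$ and $\ell(q)\ge c_{i+1}$. For fixed $m$, we get
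\[
\limsup_nf_n(\ell(p))^m\le t_i^m,\qquad\lim_nf_n(\ell(q))^m=1 .
\]
As $m$ is arbitrary, circuits can be arbitrarily close to $0$ at $p$ and to $1$ at $q$. This gives (5).
\end{proof}

The sufficient condition for trivialisation in~\cite{CD17} asks for \emph{amplification contexts}. For each type and each $p\ne q$, these must separate $\bang L$ from $\bang L'$ by an amount arbitrarily close to $1$ whenever $\Obs(L)=p$ and $\Obs(L')=q$. If $\kappa=1$, the contexts $(\lambda\bang x.f((\lambda z.\one)x))[\cdot]$ do so. By Theorem~\ref{thm:iff}, the condition is therefore also necessary.

\section{Related Work}

The closest work is that of Crubill\'e and Dal Lago~\cite{CD15,CD17}. The calculi $\Lseq$ and $\Lpar$, the tuples and their actions, the coins, and the amplifiers of Example~\ref{ex:por} are theirs. Dal Lago and Gavazzo~\cite{DG21} later used tuples to characterise context \emph{equivalence} for sequential linear calculi with algebraic effects. For equivalence under linear contexts, see Deng and Zhang~\cite{DZ15} and the distribution-based bisimilarity of Deng and Feng~\cite{DF17}.

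That parallel disjunction makes applicative similarity coincide with the context preorder was shown by Crubill\'e, Dal Lago, Sangiorgi and Vignudelli~\cite{CDSV15}, for a non-linear call-by-value calculus. Theorem~\ref{thm:main} is a metric counterpart of that result, in a setting where linear functions must be compared through their distributions. The use of tests to recognise upward closed sets, and the Stone--Weierstrass argument for the kernel, go back to van Breugel, Mislove, Ouaknine and Worrell~\cite{BMOW05}. Testing was applied to $\lambda$-calculi in~\cite{CD14}. The combination of Howe's method with max-flow min-cut is due to Dal Lago, Sangiorgi and Alberti~\cite{DSA14}.

Among later works on metrics, Gavazzo~\cite{Gavazzo} proves applicative distances compatible for calculi with sensitivity types in the style of Reed and Pierce~\cite{RP10}. Our treatment of boxes corresponds to infinite sensitivity there. Urbat~\cite{Urbat} proves a general congruence theorem and applies it to a pseudometric on an affine probabilistic language. Ehrhard~\cite{Ehrhard} avoids amplification by taming the contexts, and bounds the resulting distance denotationally. None of these characterises the context distance in the presence of parallel disjunction.

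Gates include threshold tests like the statistical termination testers of Goubault-Larrecq~\cite{Goubault}. On ordered spaces, the quantity we call the gap has been studied as a measure of partial stochastic dominance~\cite{KS20}. Restoring a noisy signal after each Boolean operation, as in Lemma~\ref{lem:upper}, is an idea of von Neumann~\cite{vN56}.

\section{Conclusions}

The context distance of $\Lpar$ is an applicative distance: one passes closed arguments until a box appears, and then compares the results on upward closed sets. Among the extensions of $\Lseq$ by gates, this description is exact precisely for those that trivialise. For the others it is an upper bound whose worst-case ratio is $\kappa$, and exactness is recovered by tests with open arguments.

The labels of the applicative distance still range over all closed values of the argument type, so our results give a proof method rather than an algorithm. We have also not treated the terminating fragment of~\cite{CD17}, whose observable is a Boolean result rather than convergence.

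\end{document}
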